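\documentclass[reqno,centertags,12pt]{amsart}
\usepackage[letterpaper,margin=1.3in]{geometry}
\usepackage{amsmath,amsthm,amsfonts,amssymb,enumerate}
\usepackage{hyperref}

\newcommand{\bb}{\mathbb}
\newcommand{\ol}{\overline}
\newcommand{\eps}{\varepsilon}
\newcommand{\om}{\omega}
\newcommand{\ca}{\mathrm{Cap}}
\newcommand{\supp}{\mathrm{supp}}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\diam}{\mathrm{diam}}
\newcommand{\PW}{\mathrm{PW}}
\newcommand{\A}{\mathcal A}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\numberwithin{theorem}{section}

\begin{document}
\title[On the growth of Widom factors]{On the growth of Widom factors for uniformly perfect sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the typical size of the Widom factors for orthogonal polynomials on an arbitrary uniformly perfect compact set $K\subset\bb C$, with no Parreau--Widom assumption. For every measure $\mu$ in the Szeg\H{o} class, the numbers $\log[W_{2,n}(\mu)]^2$, $n<N$, have mean $\PW_N+O(1)$, where $\PW_N$ is the sum of the critical values of the Green function that exceed $1/N$. They obey a Gaussian tail bound on the scale $\sqrt{\log N}$, which is optimal. The same holds for doubling measures, including those singular to the equilibrium measure $\mu_K$, after adding a Szeg\H{o} integral taken at resolution $1/N$. If $\mu_K$ has dimension $\delta$, it follows that $[W_{2,n}(\mu_K)]^2$ grows like $n^{1/\delta-1}$ for most $n$. This gives the exact growth exponent for the middle-thirds Cantor set. We also find it for the Cantor measure and for every polynomial Julia set, and we obtain two-sided bounds for the Chebyshev polynomials.
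\end{abstract}

\maketitle

\section{Introduction}

Fix a non-polar compact set $K\subset\bb C$ and a finite positive Borel measure $\mu$ on $K$ with infinite support. For $0<p<\infty$ and $n\in\bb N_0$, let $t_{p,n}(\mu)$ be the smallest $L_p(\mu)$ norm of a monic polynomial of degree $n$, and let $t_{\infty,n}(K)$ be the smallest supremum norm $\|\cdot\|_K$ of such a polynomial. The minimizers for $p=2$ and $p=\infty$ are the monic orthogonal polynomials and the Chebyshev polynomials. Division by a power of the logarithmic capacity gives the Widom factors
\begin{align}
W_{p,n}(\mu)=t_{p,n}(\mu)/\ca(K)^n,\qquad W_{\infty,n}(K)=t_{\infty,n}(K)/\ca(K)^n.
\end{align}

Our references for potential theory are \cite{Lan72,Ran95}. We write $\mu_K$ for the equilibrium measure of $K$ and
\begin{align}\label{green}
g_K(z)=\int\log|z-\zeta|\,d\mu_K(\zeta)-\log\ca(K)
\end{align}
for the Green function. The Parreau--Widom sum is $\PW(K)=\sum_\zeta g_K(\zeta)$, where $\zeta$ runs, with multiplicity, over the critical points of $g_K$ in $\{g_K>0\}$. If $d\mu=w\,d\mu_K+d\mu_s$ with $\mu_s$ singular to $\mu_K$, put
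\begin{align}
S(\mu)=\exp\left[\int\log w\,d\mu_K\right].
\end{align}
The Szeg\H{o} class consists of the measures with $S(\mu)>0$.

Alpan \cite{Alp19} and Alpan and Zinchenko \cite{AZ20a} proved the lower bound $[W_{p,n}(\mu)]^p\ge S(\mu)$ for every $K$. In \cite{AZ20b} Alpan and Zinchenko studied the sharpness of this bound and drew attention to the parallel behavior of $[W_{2,n}(\mu_K)]^2$ and $W_{\infty,n}(K)$. Precise information on the size of these sequences has mostly been confined to sets with $\PW(K)<\infty$. Widom \cite{Wid69} found the asymptotics of $W_{2,n}(\mu)$ on finite systems of smooth curves and arcs, and the limit of $W_{\infty,n}(K)$ for an analytic arc was recently obtained in \cite{BERW26}. For regular $K\subset\bb R$ with $\PW(K)<\infty$, Christiansen \cite{Chr12} proved a Szeg\H{o} theorem, and Christiansen, Simon, and Zinchenko \cite[Theorem~1.4]{CSZ17} proved that
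\begin{align}\label{TW}
W_{\infty,n}(K)\le 2\exp[\PW(K)],\quad n\in\bb N.
\end{align}

The condition $\PW(K)<\infty$ fails for the middle-thirds Cantor set and for all disconnected polynomial Julia sets. It was asked in \cite{CSZ17} whether the Widom factors of the Cantor set are nevertheless bounded, and the orthogonal polynomials for the Cantor measure were explored numerically by Kr\"uger and Simon \cite{KS15}. Recently Alpan and Zinchenko \cite{AZ26} showed that for regular $K\subset\bb R$ each of the sequences $W_{2,n}(\mu_K)$ and $W_{\infty,n}(K)$ is bounded only if $\PW(K)<\infty$. On specially constructed sets the growth can exceed any given subexponential rate \cite{GH15,Alp25}, while Andrievskii \cite{And17} proved that $W_{\infty,n}(K)=O(n^C)$ for some $C$ when $K\subset\bb R$ is uniformly perfect.

This leaves the question of how large the Widom factors actually are when $\PW(K)=\infty$, that is, of what replaces the theorems of Szeg\H{o} and Widom on fractal sets. We answer it for orthogonal polynomials on every uniformly perfect subset of $\bb C$. A compact set $K$ with more than one point is \emph{uniformly perfect} if, for some $c_0>0$, it meets every annulus $c_0r\le|z-x|\le r$ with $x\in K$ and $0<r<\diam(K)$. Continua, self-similar Cantor sets, and polynomial Julia sets \cite{MR92} are of this type.

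The answer is given by the truncated sum
\begin{align}
\PW_N=\PW_N(K):=\sum_{\zeta:\ \nabla g_K(\zeta)=0,\ g_K(\zeta)>1/N} g_K(\zeta),\quad N\ge1.
\end{align}
Our main result, Theorem~\ref{Thm:main}, states that for every $\mu$ in the Szeg\H{o} class of a uniformly perfect set,
\begin{align}\label{I-mean}
\frac1N\sum_{n=0}^{N-1}\log\big[W_{2,n}(\mu)\big]^2=\PW_N+O(1),
\end{align}
and that for all $N\ge2$ and $s>0$,
\begin{align}\label{I-tail}
\#\Big\{n<N:\ \Big|\log\big[W_{2,n}(\mu)\big]^2-\PW_N\Big|>s\sqrt{\log N}\Big\}\le CNe^{-cs^2}.
\end{align}
A statistical statement of this kind is the most that can hold in general. We exhibit a Julia set with $\PW_N\asymp\log N$ for which $W_{2,2^k}(\mu_K)$ does not depend on $k$ and the fluctuations are of exact order $\sqrt{\log N}$.

The natural measures on a fractal are often singular to $\mu_K$, and then $S(\mu)=0$. Theorem~\ref{Thm:main} also covers them. We call $\mu$ \emph{doubling} if $\supp(\mu)=K$ and $\mu(B(x,2r))\le C\mu(B(x,r))$ for $x\in K$ and $r>0$, where $B(x,r)$ is the open disc. For $x\in K$ let $\rho_t(x)$ be the distance from $x$ to the level curve $\{g_K=t\}$, and define
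\begin{align}\label{SN}
S_N(\mu):=\exp\left[\int\log\Big(N\mu\big(B(x,\rho_{1/N}(x))\big)\Big)\,d\mu_K(x)\right].
\end{align}
For every doubling measure, \eqref{I-mean} and \eqref{I-tail} hold with $\PW_N+\log S_N(\mu)$ in place of $\PW_N$.

As a consequence, the Widom factors determine the dimension of harmonic measure. Suppose that $\mu_K$ has local dimension $\delta$ almost everywhere. Then, along a set of degrees of density one,
\begin{align}\label{I-dim}
\big[W_{2,n}(\mu_K)\big]^2=n^{\frac1\delta-1+o(1)}.
\end{align}
This applies to the Cantor set, and for the Cantor measure the exponent is $(1-\log2/\log3)/\delta$. For the Julia set of a polynomial $f$, the exponent of $[W_{2,n}(\mu_K)]^2$ is the sum of the escape rates of the critical points of $f$ divided by $\log\deg f$.

For Chebyshev polynomials we obtain bounds but not the exact exponent. Under the hypothesis of \eqref{I-dim}, the typical values of $\log W_{\infty,n}(K)/\log n$ lie between $\frac{1-\delta}{2\delta}$ and $\frac1{2\delta}$. For real sets they are also at most $\frac{1-\delta}{\delta}$, the exponent of $[W_{2,n}(\mu_K)]^2$.

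The key to \eqref{I-tail} is an inequality valid for \emph{all} measures on $K$ (Theorem~\ref{Thm:block}). If a block of $h$ consecutive degrees is moved $j$ blocks to the right, the average of $\log W_{2,n}(\mu)$ over it increases by at most $C\log(1+j)$, uniformly in $h$. Several of our tools come from elsewhere. The link between $\int\log|\nabla g_K|$ and the dimension of harmonic measure is due to Carleson \cite{Car85} and Jones and Wolff \cite{JW88}. The smearing of point charges is standard for Coulomb gases \cite{Ser24}. Averaging a doubling weight on a scale set by the degree goes back to Mastroianni and Totik \cite{MT00}. The passage from dyadic averages to Gaussian bounds is modeled on Makarov's work \cite{Mak90}, although our increments are not bounded.

The paper is arranged as follows. In Section~\ref{Sec:Green}, we relate $\PW_N$ to the level curves of the Green function. In Section~\ref{Sec:Mean}, we prove \eqref{I-mean} and its analog for doubling measures. In Section~\ref{Sec:Block}, we compare averages over different blocks of degrees. In Section~\ref{Sec:Typical}, we prove \eqref{I-tail} and the bounds for Chebyshev polynomials. In Section~\ref{Sec:Examples}, we compute the growth exponents and show that the error term is sharp.

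\section{Green functions of uniformly perfect sets}\label{Sec:Green}

From now on $K$ is uniformly perfect. By a theorem of Pommerenke \cite{Pom79}, there is $c>0$ such that
\begin{align}\label{CDC}
\ca\big(K\cap\ol{B(x,r)}\big)\ge cr,\quad x\in K,\ 0<r\le\diam(K).
\end{align}
In particular, $K$ is regular by Wiener's criterion. The quantities $W_{p,n}$, $\PW_N$, $S$, and $S_N$ are invariant under dilations, so we assume in the proofs and auxiliary statements that $\ca(K)=1$. We write $g=g_K$, $\om=\mu_K$, and $d(z)=\dist(z,K)$. The letters $C$ and $c$ denote positive constants which may change from line to line. Like the constants implicit in $O(\cdot)$, they depend only on $K$ unless we say otherwise.

For $0<t\le1$ let $K_t=\{g\le t\}$ and $\Gamma_t=\{g=t\}$. The equilibrium measure of $K_t$ is $d\om_t=\frac1{2\pi}|\nabla g|\,|dz|$ on $\Gamma_t$, and
\begin{align}\label{omt}
\int\log|z-\zeta|\,d\om_t(\zeta)=\max\{g(z),t\},\quad z\in\bb C.
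\end{align}
We extend $\rho_t$ from $K$ to $\bb C$ by
\begin{align}
\rho_t(z)=\max\big\{d(z),\ \dist(z,\{g\ge t\})\big\}.
\end{align}
This function is positive, $1$-Lipschitz, non-decreasing in $t$, and at most $C$ on $K_1$. It equals $d$ on $\{g\ge t\}$. We set
\begin{align}
\phi_t=\log^+(1/\rho_t),\qquad H(t)=\int\phi_t\,d\om.
\end{align}
Then $H$ is non-increasing, and $\phi_t=\log(1/\rho_t)+O(1)$ on $K_1$.

The first lemma collects standard estimates. Let $M(x,r)=\max_{|z-x|\le r}g(z)$.

\begin{lemma}
There is $\alpha>0$ such that for $x\in K$ and $0<r\le R\le2$,
\begin{gather}
M(x,r)\le C(r/R)^\alpha M(x,R),\label{holder}\\
c\,\om(B(x,r/2))\le M(x,r)\le C\,\om(B(x,Cr)),\label{M-om}\\
\om(B(x,r))\le C(r/R)^\alpha\,\om(B(x,R)).\label{rev}
\end{gather}
\end{lemma}
\begin{proof}
After decreasing $c$, \eqref{CDC} holds for $r\le4$. Let $E=K\cap\ol{B(x,r)}$ and $a>1$. Then $g_E\le\log(2/c)$ on $\ol{B(x,r)}$ by \eqref{green}, while $g_E\ge\log a$ on $|z-x|=ar$. Since $g$ is subharmonic and vanishes on $E$, the maximum principle gives $g\le M(x,ar)\,g_E/\log a$ in $B(x,ar)$. Hence we can fix $a\ge2$ so that $M(x,r)\le\frac16M(x,ar)$ for $r\le4$. Iteration yields \eqref{holder}.

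By Jensen's formula, the mean of $g$ over $|z-x|=r$ is
\begin{align*}
m(r)=\int_0^r\om(B(x,u))\,\frac{du}u.
\end{align*}
Since $g$ is non-negative and subharmonic, $m(r)\le M(x,r)\le3m(2r)$. This gives the first inequality in \eqref{M-om}. It also gives $m(r)\le\frac12m(2ar)$ for $r\le4$, so
\begin{align*}
m(r)\le m(2ar)-m(r)\le\log(2a)\,\om(B(x,2ar)).
\end{align*}
Thus $M(x,r)\le C\om(B(x,4ar))$ for $r\le2$. Finally, \eqref{rev} is trivial if $r>R/(8a)$, and otherwise it follows from \eqref{M-om} and \eqref{holder} applied to the radii $2r$ and $R/(4a)$.
\end{proof}

By a dyadic square we mean a half-open dyadic square $Q$ of side $\ell(Q)\le1$. We call $Q$ \emph{$t$-large} if $\rho_t(z)<\ell(Q)$ for some $z\in Q$. Area measure is denoted by $dA$.

\begin{lemma}\label{Lem:count}
For $0<t\le1$ there are at most $C/t$ dyadic squares that are $t$-large. Consequently,
\begin{align}\label{area}
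\int_{\{\rho_t<1\}}\rho_t^{-2}\,dA\le C/t.
\end{align}
\end{lemma}
\begin{proof}
Let $Q$ be $t$-large and $\ell=\ell(Q)$. Then $M(x,2\ell)\ge t$ for some $x\in K$ within distance $\ell$ of $Q$. By \eqref{M-om}, some dyadic square of side $\ell$ within distance $C\ell$ of $Q$ has $\om$-mass at least $ct$. So it suffices to show that, for each $u>0$, at most $C/u$ dyadic squares have mass at least $u$.

Call a dyadic square $Q$ of positive mass \emph{balanced} if each of its eight neighbors of the same size has mass at most $2\om(Q)$. Let $Q$ be balanced and let $Q'\subsetneq Q$ be a dyadic square of positive mass. Applying \eqref{rev} at a point of $K\cap Q'$ with $r=2\ell(Q')$ and $R=\ell(Q)$, we get
\begin{align*}
\om(Q')\le C\big(\ell(Q')/\ell(Q)\big)^\alpha\om(Q).
\end{align*}
Hence each point lies in at most $C$ balanced squares with mass in $[u,2u)$, and so there are at most $C/u$ such squares.

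Now start from any square of mass at least $u$, and move to a neighbor of more than twice the current mass as long as this is possible. The process ends at a balanced square $Q^*$. If $2^ju\le\om(Q^*)<2^{j+1}u$, then it took at most $j$ steps, so at most $(2j+1)^2$ squares lead to $Q^*$. The number of starting squares is therefore at most $\sum_{j\ge0}C(2j+1)^2/(2^ju)\le C/u$.

If $\rho_t(z)<1$, then $z$ lies in a dyadic square $Q$ with $\ell(Q)/2\le\rho_t(z)<\ell(Q)$. This square is $t$-large, and the points assigned to it contribute at most $4$ to the integral in \eqref{area}.
\end{proof}

Let $I(\sigma,\sigma')=-\iint\log|z-\zeta|\,d\sigma(z)\,d\sigma'(\zeta)$ and $I(\sigma)=I(\sigma,\sigma)$. Suppose that $\sigma$ is the difference of two compactly supported positive measures of equal mass and finite energy. Then $2\pi I(\sigma)$ is the Dirichlet integral of the logarithmic potential of $\sigma$ \cite[Chapter~I]{Lan72}. Hence $I(\sigma)\ge0$ and
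\begin{align}\label{CS}
\left|\int\phi\,d\sigma\right|^2\le\frac{I(\sigma)}{2\pi}\int|\nabla\phi|^2\,dA
\end{align}
for every Lipschitz function $\phi$ that is constant outside a compact set. By \eqref{area},
\begin{align}\label{dirichlet}
\int|\nabla\phi_t|^2\,dA\le C/t,
\end{align}
and by \eqref{omt}, $I(\om)=0$, $I(\om_t)=-t$, and $I(\om-\om_t)=t$. Since $\rho_t=d$ on $\Gamma_t$, we conclude that
\begin{align}\label{H-level}
\int\log\frac1d\,d\om_t=\int\phi_t\,d\om_t+O(1)=H(t)+O(1).
\end{align}

\begin{theorem}\label{Thm:H}
For real $N\ge h\ge1$,
\begin{gather}
H(1/N)=\log N+\PW_N+O(1),\label{H-PW}\\
0\le\PW_N-\PW_h\le C\log(2N/h).\label{PW-lip}
\end{gather}
\end{theorem}
\begin{proof}
Let $t=1/N$. Harnack's inequality gives $|\nabla g|\le2g/d$ on $\{g>0\}$. On the set $U=\{t/2<g<t\}\subset K_1$ we have $d=\rho_{t/2}$. By the coarea formula and \eqref{area},
\begin{align*}
\int_{t/2}^t\int_{\Gamma_u}\frac{|dz|}{d(z)}\,du=\int_U\frac{|\nabla g|}{d}\,dA\le2t\int_U\frac{dA}{d^2}\le C.
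\end{align*}
So there is a non-critical value $u\in(t/2,t)$ with
\begin{align}\label{length}
\int_{\Gamma_u}\frac{|dz|}{d(z)}\le C/t.
\end{align}
Each component of $\Gamma_u$ is a Jordan curve surrounding a point of $K$, so it contributes at least $1$ to \eqref{length}. By the argument principle, the number of critical points in $\{g>u\}$ is one less than the number of components. It is therefore at most $CN$. Applied with $2N$ in place of $N$, this bound gives $\PW_{2N}-\PW_N\le C$, and \eqref{PW-lip} follows.

The function $\log|\nabla g|+g$ tends to $0$ at infinity, and $|\nabla g|$ is the modulus of an analytic function. The Poisson--Jensen formula in $\{g>u\}$ gives
\begin{align*}
\int\log|\nabla g|\,d\om_u=-u+\sum_{\nabla g(\zeta)=0,\ g(\zeta)>u}(g(\zeta)-u)=\PW_N+O(1),
\end{align*}
where we used the bound on the number of critical points again. By Harnack's inequality, Jensen's inequality, and \eqref{length},
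\begin{align*}
-\log2\le\int\log\frac{u}{d\,|\nabla g|}\,d\om_u\le\log\left(\frac u{2\pi}\int_{\Gamma_u}\frac{|dz|}{d(z)}\right)\le C.
\end{align*}
In view of \eqref{H-level}, the last two displays give $H(u)=\log N+\PW_N+O(1)$. If $N\ge2$, the same argument for $N/2$ together with \eqref{PW-lip} gives the same formula for some $u'\in(t,2t)$. Since $H(u')\le H(t)\le H(u)$, we obtain \eqref{H-PW}. For $N\le2$ all its terms are bounded.
\end{proof}

Next we construct a random configuration whose mean distribution is exactly the equilibrium measure and whose points repel each other almost optimally. The construction is a form of stratified sampling. Let $V(z_1,\dots,z_h)=\prod_{i<j}(z_j-z_i)$.

\begin{lemma}\label{Lem:strat}
Let $h\in\bb N$, $t=1/h$, and let $\sigma$ be either $\om$ or $\om_t$. There are probability measures $\sigma_1,\dots,\sigma_h$ with $\sigma_1+\dots+\sigma_h=h\sigma$ and
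\begin{align}\label{strat}
\int\log|V|^2\,d\sigma_1\cdots d\sigma_h\ge hH(t)-Ch.
\end{align}
\end{lemma}
\begin{proof}
Order the finitely many unit dyadic squares of positive $\sigma$-mass, and order the four children of every dyadic square. This defines a lexicographic order on the points of these squares, and each dyadic square is an interval in this order. Since $\sigma$ has no atoms, there are $h$ consecutive order intervals $E_i$ of mass $1/h$. Let $\sigma_i=h\sigma|_{E_i}$. For each dyadic square $Q$, at most two indices $i$ satisfy $0<\sigma_i(Q)<1$.

Let $k_i$ be the number of dyadic squares $Q$ with $\sigma_i(Q)=1$. The support of $\sigma_i$ has diameter at most $C2^{-k_i}$, so $I(\sigma_i)\ge k_i\log2-C$. Each point $z$ lies in at least $\phi_t(z)/\log2$ squares that are $t$-large. Hence, by Lemma~\ref{Lem:count},
\begin{align*}
\frac h{\log2}\int\phi_t\,d\sigma\le\sum_{Q\ t\text{-large}}\ \sum_{i=1}^h\sigma_i(Q)\le\sum_{i=1}^hk_i+Ch.
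\end{align*}
Together with \eqref{H-level}, this gives $\sum_iI(\sigma_i)\ge hH(t)-Ch$. The left side of \eqref{strat} equals $\sum_iI(\sigma_i)-h^2I(\sigma)$, and $I(\sigma)\le0$.
\end{proof}

\section{The mean of the Widom factors}\label{Sec:Mean}

In this section we estimate the Gram determinant $D_N(\mu)$ of $1,z,\dots,z^{N-1}$ in $L_2(\mu)$, with $D_0(\mu)=1$. By the Gram--Schmidt process and Heine's formula,
\begin{align}\label{heine}
D_N(\mu)=\prod_{n=0}^{N-1}\big[W_{2,n}(\mu)\big]^2=\frac1{N!}\int|V(x_1,\dots,x_N)|^2\,d\mu(x_1)\cdots d\mu(x_N).
\end{align}
Let $\Delta_N$ be the maximum of $|V|^2$ on $K^N$. A maximizing configuration is called a system of Fekete points.

Let $N\ge2$ and $t=1/N$. Given distinct points $x_1,\dots,x_N\in K$, put $r_i=\rho_t(x_i)/2$ and $s_i=\min_{j\ne i}|x_i-x_j|$. Let $\nu_i$ be normalized arc length on the circle $|z-x_i|=r_i$, and set
\begin{align*}
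\nu=\nu_1+\dots+\nu_N,\qquad \mathcal E=I(\nu-N\om)\ge0.
\end{align*}

\begin{lemma}\label{Lem:smear}
For all distinct $x_1,\dots,x_N\in K$,
\begin{align}\label{smear}
\log|V(x_1,\dots,x_N)|^2+\sum_{i=1}^N\log^+\frac{r_i}{s_i}+\frac{\mathcal E}2\le NH(t)+CN.
\end{align}
Moreover,
\begin{align}\label{fekete}
\log\Delta_N=NH(1/N)+O(N),
\end{align}
and for Fekete points both $\mathcal E$ and $\sum_i\log^+(r_i/s_i)$ are at most $CN$.
\end{lemma}
\begin{proof}
The function $\int\log|z-\zeta|\,d\nu_i(\zeta)=\log\max\{|z-x_i|,r_i\}$ is subharmonic. Hence $-I(\nu_i,\nu_j)\ge\log\max\{|x_j-x_i|,r_i\}$ for all $i,j$. Summation gives
\begin{align*}
-I(\nu)\ge\log|V|^2+\sum_i\log^+(r_i/s_i)+\sum_i\log r_i.
\end{align*}
Since $g\le t$ on the circles, $\mathcal E=I(\nu)+2N\int g\,d\nu\le I(\nu)+2N$. On the $i$-th circle $\rho_t\le3r_i$, so by \eqref{CS} and \eqref{dirichlet},
\begin{align*}
\sum_i\log\frac1{r_i}\le\int\phi_t\,d\nu+N\log3\le NH(t)+C\sqrt{N\mathcal E}+N\log3.
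\end{align*}
The right side is at most $NH(t)+\mathcal E/2+CN$, which proves \eqref{smear}. Lemma~\ref{Lem:strat} with $\sigma=\om$ gives $\log\Delta_N\ge NH(t)-CN$. The remaining claims follow by comparing this with \eqref{smear}.
\end{proof}

\begin{theorem}\label{Thm:mean}
Let $N\in\bb N$.
\begin{enumerate}[\rm (i)]
\item If $\mu$ is in the Szeg\H{o} class, then
\begin{align*}
\log S(\mu)-C\le\frac1N\log D_N(\mu)-\PW_N\le\log\mu(K)+C.
\end{align*}
\item If $\mu$ is doubling, then, with constants that depend also on $\mu$,
\begin{gather}
\frac1N\log D_N(\mu)=\PW_N+\log S_N(\mu)+O(1),\label{mean-dbl}\\
|\log S_N(\mu)-\log S_h(\mu)|\le C\log(2N/h),\quad 1\le h\le N.\label{S-lip}
\end{gather}
\end{enumerate}
\end{theorem}
\begin{proof}
We may assume that $N\ge2$. Let $t=1/N$.

(i) By \eqref{heine}, $D_N(\mu)\le\mu(K)^N\Delta_N/N!$. The upper bound then follows from \eqref{fekete} and \eqref{H-PW}. For the lower bound, write $N\om=\sigma_1+\dots+\sigma_N$ as in Lemma~\ref{Lem:strat}. In the expansion of $(N\om)^{\otimes N}$ we keep only the $N!$ terms with distinct factors and get
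\begin{align*}
D_N(\mu)\ge N^{-N}\int|V|^2\prod_{i=1}^Nw(x_i)\,d\sigma_1(x_1)\cdots d\sigma_N(x_N).
\end{align*}
By Jensen's inequality and \eqref{strat}, $\frac1N\log D_N(\mu)\ge H(t)-\log N+\log S(\mu)-C$. Now use \eqref{H-PW}.

(ii) Let $v(x)=\mu(B(x,\rho_t(x)))$ for $x\in K$. By \eqref{H-PW}, the claim \eqref{mean-dbl} is equivalent to
\begin{align}\label{goal}
\log D_N(\mu)=NH(t)+N\int\log v\,d\om+O(N).
\end{align}
First we smooth $\log v$. Let $\chi(u)=\min\{1,(3-u)^+\}$ and
\begin{align*}
\psi(z)=\log\int\chi\big(|z-y|/\rho_t(z)\big)\,d\mu(y),\quad z\in\bb C.
\end{align*}
Since $\rho_t\ge d$, the doubling condition shows that the discs about $z$ of radii $2\rho_t(z)$ and $4\rho_t(z)$ have comparable $\mu$-measures. Hence $\psi$ is locally Lipschitz with $|\nabla\psi|\le C/\rho_t$. It is constant on $\{d\ge\diam(K)\}$, so $\int|\nabla\psi|^2\,dA\le CN$ by \eqref{area}. Doubling also gives $\psi(z)=\log v(x)+O(1)$ when $x\in K$ and $|z-x|\le\rho_t(x)/2$. By \eqref{CS}, all distinct $x_1,\dots,x_N\in K$ therefore satisfy
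\begin{align}\label{lin}
\left|\sum_{i=1}^N\log v(x_i)-N\int\log v\,d\om\right|\le C\sqrt{N\mathcal E}+CN\le\frac{\mathcal E}2+CN.
\end{align}

Adding \eqref{smear} and \eqref{lin}, and substituting in \eqref{heine}, we obtain
\begin{align*}
D_N(\mu)\le\frac1{N!}\left(\int\frac{d\mu}v\right)^N\exp\left[NH(t)+N\int\log v\,d\om+CN\right].
\end{align*}
Assign each $x\in K$ with $\rho_t(x)<1$ to the dyadic square $Q\ni x$ with $\ell(Q)/2\le\rho_t(x)<\ell(Q)$. If $Q'\ni x$ is the dyadic square of side $\ell(Q)/4$, then $v(x)\ge\mu(Q')$. So the points assigned to $Q$ contribute at most $16$ to $\int d\mu/v$. The set $\{\rho_t\ge1\}$ contributes at most $C$. By Lemma~\ref{Lem:count}, $\int d\mu/v\le CN$, and the upper bound in \eqref{goal} follows.

For the lower bound, let $X=(x_1,\dots,x_N)$ be Fekete points and put $\eta_i=\min\{r_i,s_i/4\}$. The discs $B(x_i,2\eta_i)$ are disjoint and lie in $K_t$. The Bernstein--Walsh inequality, applied in each variable, gives $|V|^2\le e^{2N}\Delta_N$ on $K_t^N$. Thus $F=\log(e^{2N}\Delta_N/|V|^2)$ is non-negative and pluriharmonic on $\prod_iB(x_i,2\eta_i)$, and $F(X)=2N$. For $Y\in\prod_iB(x_i,\eta_i)$, Harnack's inequality for $\zeta\mapsto F(X+\zeta(Y-X))$ in $|\zeta|<2$ gives $F(Y)\le6N$. Integrating in \eqref{heine} over the $N!$ permuted copies of this polydisc, we get
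\begin{align*}
D_N(\mu)\ge e^{-4N}\Delta_N\prod_{i=1}^N\mu(B(x_i,\eta_i)).
\end{align*}
By doubling, $\log\mu(B(x_i,\eta_i))\ge\log v(x_i)-C\log^+(r_i/s_i)-C$. The lower bound in \eqref{goal} now follows from Lemma~\ref{Lem:smear} and \eqref{lin}.

Finally, by doubling, the left side of \eqref{S-lip} is at most
\begin{align*}
\log(N/h)+C\int\log\big(2\rho_{1/h}/\rho_{1/N}\big)\,d\om,
\end{align*}
which is at most $C\log(2N/h)$ by Theorem~\ref{Thm:H}.
\end{proof}

\section{Averages over blocks of degrees}\label{Sec:Block}

In this section $\mu$ is an arbitrary finite measure on $K$ with infinite support, and no constant depends on $\mu$. For $h\in\bb N$ and $n\in\bb N_0$ define
\begin{align}
\A_h(n)=\frac1h\sum_{k=n}^{n+h-1}\log\big[W_{2,k}(\mu)\big]^2=\frac1h\log\frac{D_{n+h}(\mu)}{D_n(\mu)}.
\end{align}
We will compare this average over degrees with an average over the level curve $\Gamma_{1/h}$. Let
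\begin{align*}
\lambda_n(z)=\min\left\{\int|P|^2\,d\mu:\ \deg P\le n,\ P(z)=1\right\}
\end{align*}
be the Christoffel function, and put
\begin{align}
L_h(n)=\int\log\lambda_n\,d\om_{1/h}+\frac{2n}h+H(1/h).
\end{align}

\begin{theorem}\label{Thm:sandwich}
For all $h\in\bb N$ and $n\in\bb N_0$,
\begin{align}\label{sandwich}
L_h(n+h)-C\le\A_h(n)\le L_h(n)+C.
\end{align}
\end{theorem}
\begin{proof}
Let $t=1/h$. For distinct $z_1,\dots,z_h\in\Gamma_t$, let $q(x)=\prod_i(x-z_i)$ and $V=V(z_1,\dots,z_h)$. We first prove two inequalities which come from the classical formulas of Christoffel and Uvarov for rational modifications of a measure:
\begin{align}
D_{n+h}(\mu)&\ge|V|^2\,D_n(|q|^2\mu)\prod_{i=1}^h\lambda_{n+h}(z_i),\label{chr}\\
|V|^2\,D_{n+h}(|q|^{-2}\mu)&\le D_n(\mu)\prod_{i=1}^h\frac{\lambda_n(z_i)}{d(z_i)^2}.\label{uva}
\end{align}

Let $\ell_1,\dots,\ell_h$ be the Lagrange polynomials for the nodes $z_i$. Together with $x^jq$, $0\le j<n$, they form a basis of the polynomials of degree less than $n+h$. The Gram determinant of this basis in $L_2(\mu)$ is $D_{n+h}(\mu)/|V|^2$. It also equals $D_n(|q|^2\mu)\det G$, where $G$ is the Gram matrix of the projections of the $\ell_i$ onto the orthogonal complement of the polynomials $x^jq$. This complement is spanned by the reproducing kernels at $z_1,\dots,z_h$, and the projections form the dual basis. So $G^{-1}$ is the Gram matrix of these kernels. Its diagonal entries are $1/\lambda_{n+h-1}(z_i)\le1/\lambda_{n+h}(z_i)$, and Hadamard's inequality gives \eqref{chr}.

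Next consider the functions $x^j$, $0\le j<n$, and $1/(x-z_i)$, $1\le i\le h$. Multiplication by $q$ turns them into $x^jq$ and $q'(z_i)\ell_i$. Since $\prod_i|q'(z_i)|=|V|^2$, their Gram determinant in $L_2(\mu)$ is the left side of \eqref{uva}. Let $P_i$ be extremal for $\lambda_n(z_i)$. Then $(P_i(x)-1)/(x-z_i)$ is a polynomial of degree less than $n$, so the determinant does not change if we replace $1/(x-z_i)$ by $P_i(x)/(x-z_i)$. The squared norm of the latter function is at most $\lambda_n(z_i)/d(z_i)^2$, which proves \eqref{uva}.

By \eqref{heine} and Jensen's inequality, for each $m$ there is a positive measure $\kappa_m$ on $K$ of total mass $m$ such that
\begin{align}\label{convex}
\log D_m(e^u\mu)\ge\log D_m(\mu)+\int u\,d\kappa_m
\end{align}
for all continuous real functions $u$ on $K$. Namely, $\kappa_m$ is the sum of the marginals of the probability measure $|V|^2d\mu^{\otimes m}/(m!\,D_m(\mu))$.

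Now choose the $z_i$ independently, with the distributions $\sigma_i$ given by Lemma~\ref{Lem:strat} for $\sigma=\om_t$. They are almost surely distinct. By \eqref{omt}, the expectation of $\log|q(x)|^2$ equals $2ht=2$ for \emph{every} $x\in K$. So \eqref{convex} gives, with no further information about $\kappa_m$,
\begin{align*}
\bb E\log D_m(|q|^{\pm2}\mu)\ge\log D_m(\mu)\pm2m.
\end{align*}
We take logarithms and expectations in \eqref{chr} and \eqref{uva}, and use \eqref{strat} and \eqref{H-level}. The result is
\begin{align*}
h\A_h(n)&\ge 2n+hH(t)+h\int\log\lambda_{n+h}\,d\om_t-Ch,\\
h\A_h(n)-2(n+h)+hH(t)&\le 2hH(t)+h\int\log\lambda_n\,d\om_t+Ch.
\end{align*}
These are the two inequalities in \eqref{sandwich}.
\end{proof}

To pass between $L_2$ norms and supremum norms we use the optimal measures of Kiefer and Wolfowitz \cite{KW60}.

\begin{lemma}\label{Lem:KW}
For each $N\in\bb N$ there is a measure $\gamma_N$ on $K$ with infinite support such that $\|P\|_K\le\|P\|_{L_2(\gamma_N)}$ whenever $\deg P\le N$, and
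\begin{align}\label{KW}
\left|\frac1h\log D_h(\gamma_N)-H(1/N)\right|\le C\log(2N/h),\quad h=1,\dots,N.
\end{align}
\end{lemma}
\begin{proof}
By weak star compactness, some probability measure $\gamma$ on $K$ maximizes $D_{N+1}$. For $x\in K$, the derivative of $\log D_{N+1}((1-\eps)\gamma+\eps\delta_x)$ at $\eps=0$ is $1/\lambda_N(x)-(N+1)$, where $\lambda_N$ refers to $\gamma$. This derivative is non-positive, so $\gamma_N=(N+1)\gamma+\om$ satisfies the norm inequality.

Let $p_j$ be the orthonormal polynomials for $\gamma_N$. The norm inequality means that $\sum_{j\le N}|p_j|^2\le1$ on $K$. By Hadamard's inequality, $|V|^2/D_h(\gamma_N)=|\det[p_{j-1}(x_i)]|^2\le1$ on $K^h$. Together with \eqref{heine}, this gives
\begin{align*}
\Delta_h\le D_h(\gamma_N)\le(N+2)^h\Delta_h/h!.
\end{align*}
Now \eqref{KW} follows from \eqref{fekete} and Theorem~\ref{Thm:H}.
\end{proof}

\begin{theorem}\label{Thm:block}
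For every finite measure $\mu$ on $K$ with infinite support,
\begin{align}\label{block}
\A_h(n+jh)\le\A_h(n)+C\log(1+j),\quad h\in\bb N,\ n,j\in\bb N_0,
\end{align}
where $C$ depends only on $K$.
\end{theorem}
\begin{proof}
Fix $h$ and let $t=1/h$. Put
\begin{align*}
\Phi_m(z)=\max\{|Q(z)|:\deg Q\le m,\ \|Q\|_K\le1\},\qquad
\theta(j)=j-\int\log\Phi_{jh}\,d\om_t.
\end{align*}
Since $1\le\Phi_m\le e^{mg}$ and $\Phi_{m+m'}\ge\Phi_m\Phi_{m'}$, we have $0\le\theta(j)\le j$, and $\theta$ is subadditive. We claim that
\begin{align}\label{theta}
\theta(J)\le C\log(1+J),\quad J\in\bb N_0.
\end{align}
We may assume that $J\ge2$. Let $N=Jh$, and let a tilde mark the quantities associated with $\gamma_N$. By Lemma~\ref{Lem:KW}, $\Phi_m^2\ge1/\tilde\lambda_m$ for $m\le N$. Hence, by Theorem~\ref{Thm:sandwich},
\begin{align*}
2\theta(j)\le\tilde L_h(jh)-H(t)\le\tilde\A_h((j-1)h)-H(t)+C,\quad j=1,\dots,J.
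\end{align*}
Averaging over $j$ and using \eqref{KW} and Theorem~\ref{Thm:H}, we find
\begin{align*}
\frac2J\sum_{j=1}^J\theta(j)\le\frac1N\log D_N(\gamma_N)-H(1/h)+C\le C\log(2J).
\end{align*}
Averaging $\theta(J)\le\theta(j)+\theta(J-j)$ over $j=1,\dots,J-1$ now gives \eqref{theta}.

We return to $\mu$. Multiplying extremal polynomials shows that $\lambda_{n+m}\le\lambda_n/\Phi_m^2$. Therefore $L_h(n+jh)\le L_h(n)+2\theta(j)$ for all $n,j\in\bb N_0$. For $j\ge1$, both halves of \eqref{sandwich} yield
\begin{align*}
\A_h(n+jh)\le L_h(n+jh)+C\le L_h(n+h)+2\theta(j-1)+C\le\A_h(n)+2\theta(j-1)+C.
\end{align*}
With \eqref{theta}, this proves \eqref{block}.
\end{proof}

\section{The typical size of the Widom factors}\label{Sec:Typical}

The bound \eqref{block} is one-sided, and the block averages may drop abruptly. However, they can recover only slowly, so large drops must be rare. The next lemma makes this quantitative.

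\begin{lemma}\label{Lem:seq}
Let $0<\eps\le1/2$, and let $y_0,\dots,y_{J-1}$ be positive numbers such that $y_{j+l}\le(1+l)^\eps y_j$ whenever $0\le j\le j+l<J$. Then
\begin{align}\label{seq}
\sum_{j=0}^{J-2}(y_{j+1}-y_j)^2\le12\eps^2\sum_{j=0}^{J-1}y_j^2+\Big(\max_jy_j-\min_jy_j\Big)^2.
\end{align}
\end{lemma}
\begin{proof}
Since $y_{j+1}-y_j\le(2^\eps-1)y_j\le\eps y_j$, the upward steps contribute at most $\eps^2\sum_jy_j^2$. The downward steps contribute exactly
\begin{align}\label{down}
2\iint_{\min y_j\le u<v\le\max y_j}m(u,v)\,du\,dv,
\end{align}
where $m(u,v)$ is the number of $j$ with $y_j\ge v$ and $y_{j+1}\le u$.

Between two consecutive steps counted by $m(u,v)$ there are indices $i<i'$ with $y_i\le u$, $y_{i'}\ge v$, and $u<y_j<v$ for $i<j<i'$. By hypothesis, $i'-i\ge\frac12(v/u)^{1/\eps}$, and $u<y_j\le2^\eps v$ for $i<j\le i'$. The intervals $(i,i']$ obtained in this way are disjoint, so
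\begin{align*}
m(u,v)\le1+2(u/v)^{1/\eps}\,\#\{j:u<y_j\le2^\eps v\}.
\end{align*}
The term $1$ contributes $(\max y_j-\min y_j)^2$ to \eqref{down}. The other term contributes at most
\begin{align*}
4\sum_j\int_0^{y_j}\int_{2^{-\eps}y_j}^\infty(u/v)^{1/\eps}\,dv\,du=\frac{2^{3-\eps}\eps^2}{1-\eps^2}\sum_jy_j^2\le11\eps^2\sum_jy_j^2.
\end{align*}
Adding the three contributions gives \eqref{seq}.
\end{proof}

\begin{theorem}\label{Thm:conc}
Let $N\ge2$ be a power of $2$, and let $\mu$ be a finite measure on $K$ with infinite support. Suppose that for some $B>0$,
\begin{align}\label{hyp}
|\A_h(0)-\A_N(0)|\le B\log(4N/h),\quad h=1,2,4,\dots,2N.
\end{align}
Then, with constants that depend only on $K$ and $B$,
\begin{align}\label{mgf}
\frac1N\sum_{n=0}^{N-1}\big[W_{2,n}(\mu)\big]^{2\tau}\le\exp\big[\tau\A_N(0)+C\tau^2\log N\big],\quad\tau\in\bb R,
\end{align}
and for all $s>0$,
\begin{align}\label{conc}
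\#\Big\{n<N:\ \Big|\log\big[W_{2,n}(\mu)\big]^2-\A_N(0)\Big|>s\sqrt{\log N}\Big\}\le2Ne^{-cs^2}.
\end{align}
\end{theorem}
\begin{proof}
Fix a power of two $h\le N/2$, and put $J=N/h$ and $b_j=\A_h(jh)$. Let $0\le j<J$. By \eqref{block}, $b_j\le b_0+C\log(2J)$, and $b_j\ge b_{j'}-C\log(2J)$ for $J\le j'<2J$. The average of these $b_{j'}$ is $2\A_{2N}(0)-\A_N(0)$. Thus \eqref{hyp} gives
\begin{align}\label{range}
|b_j-\A_N(0)|\le C_1\log(2J),\quad 0\le j<J,
\end{align}
with $C_1$ depending only on $K$ and $B$. For any fixed $\tau_0>0$, the case $h=1$ of \eqref{range} proves \eqref{mgf} in the range $|\tau|\ge\tau_0$. So we may assume that $0<|\tau|\le\tau_0$, where $\tau_0$ is small in terms of $K$ and $B$.

Let $y_j=e^{\tau b_j/2}$. If $\tau>0$, then by \eqref{block} these numbers satisfy the hypothesis of Lemma~\ref{Lem:seq} with $\eps=C|\tau|$. If $\tau<0$, they satisfy it in reverse order. Moreover, if $C_1\tau_0\le1/4$, then \eqref{range} and the inequality $e^x-1\le xe^x$ give
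\begin{align*}
(\max y_j-\min y_j)^2\le(\min y_j)^2\,C_1^2\tau^2(2J)^{1/2}\log^2(2J)\le C\tau^2\sum_{j<J}y_j^2.
\end{align*}
Hence $\sum_{j<J-1}(y_{j+1}-y_j)^2\le C\tau^2\sum_{j<J}y_j^2$.

Now define $Z_h=\frac hN\sum_{j<N/h}e^{\tau\A_h(jh)}$ for $h=1,2,4,\dots,N$. Since $\A_{2h}(2jh)=(b_{2j}+b_{2j+1})/2$, we have
\begin{align*}
Z_h-Z_{2h}=\frac1J\sum_{j<J/2}(y_{2j}-y_{2j+1})^2\le C\tau^2Z_h.
\end{align*}
For small $\tau_0$ this implies $Z_h\le e^{C\tau^2}Z_{2h}$. As $Z_1$ is the left side of \eqref{mgf} and $Z_N=e^{\tau\A_N(0)}$, iteration proves \eqref{mgf}. Markov's inequality with $\tau=\pm s/(2C\sqrt{\log N})$ then gives \eqref{conc}.
\end{proof}

We can now prove the main result.

\begin{theorem}\label{Thm:main}
Let $K\subset\bb C$ be a uniformly perfect compact set. Assume one of the following:
\begin{enumerate}[\rm (i)]
\item $\mu$ is in the Szeg\H{o} class of $K$, and $E_N=\PW_N$;
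\item $\mu$ is a doubling measure on $K$, and $E_N=\PW_N+\log S_N(\mu)$.
\end{enumerate}
Then there are $C,c>0$, depending only on $K$ and $\mu$, such that for all integers $N\ge2$ and all $s>0$,
\begin{gather}
\left|\frac1N\sum_{n=0}^{N-1}\log\big[W_{2,n}(\mu)\big]^2-E_N\right|\le C,\label{main1}\\
\#\Big\{n<N:\ \Big|\log\big[W_{2,n}(\mu)\big]^2-E_N\Big|>s\sqrt{\log N}\Big\}\le CNe^{-cs^2}.\label{main2}
\end{gather}
\end{theorem}
\begin{proof}
Theorem~\ref{Thm:mean} says that $\A_h(0)=E_h+O(1)$ for all $h$, which gives \eqref{main1}. By \eqref{PW-lip} and \eqref{S-lip}, the hypothesis \eqref{hyp} holds for all powers of two with the same $B$. Apply Theorem~\ref{Thm:conc} to the power of two $N'\in[N,2N)$. Since $\A_{N'}(0)=E_N+O(1)$ and $\log N'\le2\log N$, we obtain \eqref{main2} for $s$ larger than a fixed constant. For the remaining $s$ it is trivial once $C$ is large enough.
\end{proof}

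In the next result $W_{\infty,n}(\mu_K)$ stands for $W_{\infty,n}(K)$.

\begin{theorem}\label{Thm:cheb}
Let $K\subset\bb C$ be a uniformly perfect compact set, $N\ge2$, and $s>0$. With at most $CNe^{-cs^2}$ exceptions, the degrees $n<N$ satisfy
\begin{align}\label{cheb}
\PW_N-s\sqrt{\log N}\le\log\big[W_{p,n}(\mu_K)\big]^2\le\PW_N+\log N+s\sqrt{\log N}
\end{align}
for all $2\le p\le\infty$. If $K\subset\bb R$, then in addition
\begin{align}\label{cheb-R}
W_{\infty,n}(K)\le2\exp[1+\PW_n],\quad n\in\bb N.
\end{align}
\end{theorem}
\begin{proof}
As in the previous proof, we may assume that $N$ is a power of two. By Lemma~\ref{Lem:KW},
\begin{align*}
W_{2,n}(\om)\le W_{p,n}(\om)\le W_{\infty,n}(K)\le W_{2,n}(\gamma_{2N}),\quad n<N.
\end{align*}
The lower bound in \eqref{cheb} follows from Theorem~\ref{Thm:main}. By \eqref{KW} and Theorem~\ref{Thm:H}, the measure $\gamma_{2N}$ satisfies \eqref{hyp} with $B$ depending only on $K$, and for this measure $\A_N(0)=\PW_N+\log N+O(1)$. So the upper bound follows from Theorem~\ref{Thm:conc}.

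The estimate \eqref{cheb-R} is a direct consequence of \eqref{TW}. The set $E=K_{1/n}\cap\bb R$ is a finite union of intervals containing $K$, and $\ca(E)\le e^{1/n}$. On each bounded gap of $E$, the function $g$ attains its maximum at a critical point, and this maximum exceeds $1/n$. The critical points of $g_E$ are simple and lie one in each bounded gap. Since $g_E\le g$, we get $\PW(E)\le\PW_n$. Now apply \eqref{TW} to $E$.
\end{proof}

\section{Widom factors for Cantor sets and Julia sets}\label{Sec:Examples}

We say that a property holds for \emph{most} $n$ if, for some $\eta>0$, it fails for only $O(N^{1-\eta})$ of the integers $n\le N$. A positive sequence $x_n$ has \emph{typical exponent} $\kappa$ if, for every $\eps>0$, we have $n^{\kappa-\eps}\le x_n\le n^{\kappa+\eps}$ for most $n$. In this case $\log x_n/\log n\to\kappa$ along a set of density one.

Suppose that $E_N/\log N\to\kappa$ in Theorem~\ref{Thm:main}. Then $[W_{2,n}(\mu)]^2$ has typical exponent $\kappa$. To see this, apply \eqref{main2} with $N=2^k$ and $s=\frac\eps2\sqrt{\log N}$ to the degrees $N/2\le n<N$, and sum over $k$.

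The local dimension of a measure $\mu$ at $x$ is $\lim_{r\to0}\log\mu(B(x,r))/\log r$, when the limit exists.

\begin{theorem}\label{Thm:dim}
Let $K\subset\bb C$ be a uniformly perfect compact set, and suppose that $\mu_K$ has local dimension $\delta$ at $\mu_K$-a.e.\ point.
\begin{enumerate}[\rm (i)]
\item If $\mu$ is in the Szeg\H{o} class, then $[W_{2,n}(\mu)]^2$ has typical exponent $(1-\delta)/\delta$.
\item If $\mu$ is doubling and has local dimension $\beta$ at $\mu_K$-a.e.\ point, then $[W_{2,n}(\mu)]^2$ has typical exponent $(1-\beta)/\delta$.
\item For every $\eps>0$ and most $n$,
\begin{align*}
n^{\frac{1-\delta}{2\delta}-\eps}\le W_{\infty,n}(K)\le n^{\frac1{2\delta}+\eps}.
\end{align*}
If $K\subset\bb R$, then also $W_{\infty,n}(K)\le n^{\frac{1-\delta}\delta+\eps}$ for all large $n$.
\end{enumerate}
\end{theorem}
\begin{proof}
By \eqref{rev}, $\delta\ge\alpha>0$. For $x\in\supp(\om)$ we have $M(x,\rho_t(x))=t$ and $\rho_t(x)\to0$ as $t\to0$. Hence, by \eqref{M-om},
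\begin{align}\label{rho-lim}
\lim_{t\to0}\frac{\log\rho_t(x)}{\log t}=\frac1\delta\quad\text{for $\om$-a.e. }x.
\end{align}
By \eqref{holder}, $ct^{1/\alpha}\le\rho_t\le C$ on $K$. Dominated convergence and \eqref{H-PW} therefore give $\PW_N/\log N\to1/\delta-1$. This proves (i) and, in view of Theorem~\ref{Thm:cheb}, also (iii).

A doubling measure satisfies $\mu(B(x,r))\ge cr^C$ for $x\in K$ and $r\le1$, with constants depending on $\mu$. So in case (ii), \eqref{rho-lim} and dominated convergence give $\log S_N(\mu)/\log N\to1-\beta/\delta$. Adding the two limits yields $(1-\beta)/\delta$.
\end{proof}

For the middle-thirds Cantor set, $\mu_K$ is equivalent to an ergodic shift-invariant measure and has a constant local dimension $\delta$ almost everywhere \cite{Car85,MV86}. This number is at most $\beta=\log2/\log3$, the dimension of the set. The Cantor measure satisfies $\mu(B(x,r))\asymp r^\beta$ for $x\in K$ and $r\le1$, so it is doubling and has local dimension $\beta$ at every point of $K$. Theorem~\ref{Thm:dim} thus gives the following.

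\begin{corollary}
Let $K$ be the middle-thirds Cantor set, $\mu$ the Cantor measure, and $\delta$ the dimension of $\mu_K$. Then $[W_{2,n}(\mu_K)]^2$ and $[W_{2,n}(\mu)]^2$ have the typical exponents
\begin{align*}
\kappa=\frac1\delta-1\qquad\text{and}\qquad\frac1\delta\left(1-\frac{\log2}{\log3}\right),
\end{align*}
respectively. Both are at least $\log(3/2)/\log2$. For every $\eps>0$ and most $n$, we have $n^{\kappa/2-\eps}\le W_{\infty,n}(K)\le n^{\kappa+\eps}$.
\end{corollary}

For Julia sets the sum $\PW_N$ can be evaluated directly.

\begin{corollary}\label{Cor:julia}
Let $K$ be the Julia set of a polynomial $f$ of degree $m\ge2$, and let $\Lambda=\sum_{f'(\zeta)=0}g_K(\zeta)$, counted with multiplicity. For every $\mu$ in the Szeg\H{o} class of $K$, \eqref{main1} and \eqref{main2} hold with $E_N=\Lambda\log N/\log m$. In particular, $[W_{2,n}(\mu)]^2$ has typical exponent $\Lambda/\log m$.
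\end{corollary}
\begin{proof}
The set $K$ is uniformly perfect \cite{MR92}. We have $g\circ f=mg$, and $g$ has no critical points near infinity. So the critical points of $g$, with multiplicity, are the preimages under the iterates $f^{\circ k}$, $k\ge0$, of those critical points $\zeta$ of $f$ for which $g(\zeta)>0$. For given $\zeta$ and $k$ there are $m^k$ preimages, and $g=g(\zeta)/m^k$ at each of them. Hence
\begin{align*}
\PW_N=\sum_{f'(\zeta)=0}g(\zeta)\,\#\{k\ge0:m^k<Ng(\zeta)\}=\frac{\Lambda\log N}{\log m}+O(1).
\end{align*}
The claim now follows from Theorem~\ref{Thm:main}.
\end{proof}

Our last result shows that the exceptional degrees cannot be removed and that the scale $\sqrt{\log N}$ in Theorem~\ref{Thm:main} cannot be reduced. It uses the composition formula of \cite{BGH82}, a special case of the invariance of Widom factors in \cite[Theorem~3.3]{AZ20b}.

\begin{theorem}
Let $K$ be the Julia set of $f(z)=z^2-20$. Then $[W_{2,n}(\mu_K)]^2$ has a positive typical exponent, but $[W_{2,2^k}(\mu_K)]^2=20$ for all $k\in\bb N_0$. Moreover, the variance of $\log[W_{2,n}(\mu_K)]^2$ over $0\le n<2^k$ is at least $k\log^23$.
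\end{theorem}
\begin{proof}
The critical point $0$ escapes to infinity, so the exponent in Corollary~\ref{Cor:julia} is positive. We have $\ca(K)=1$ and $K\subset[-5,5]$, and $x^2=f(x)+20\ge15$ on $K$. The measure $\om$ is even and invariant under $f$. Hence the monic orthogonal polynomials satisfy $P_{2n}=P_n\circ f$, and $W_{2,2n}(\om)=W_{2,n}(\om)$. Since $\int x^2\,d\om=\int(x+20)\,d\om=20$, the claim about $n=2^k$ follows.

Write $D_n=D_n(\om)$. Separating even and odd polynomials and using Heine's formula for $P_n$, we get
\begin{align*}
D_{2n}=D_n\,D_n\big((x+20)\om\big)=D_n^2\,|P_n(-20)|.
\end{align*}
Let $\xi_i=f^{\circ i}(-20)$, so that $|\xi_i|\ge20$. For $h=2^l$, iteration gives
\begin{align*}
\frac1h\log D_{nh}=\log D_n+\sum_{i=0}^{l-1}2^{-i-1}\log|P_n(\xi_i)|,\quad n\in\bb N_0.
\end{align*}
Taking second differences in $n$, we find
\begin{align*}
\A_h(nh)-\A_h((n-1)h)=\log\frac{[W_{2,n}(\om)]^2}{[W_{2,n-1}(\om)]^2}+\sum_{i=0}^{l-1}2^{-i-1}\log\left|\frac{P_{n+1}(\xi_i)P_{n-1}(\xi_i)}{P_n(\xi_i)^2}\right|.
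\end{align*}
Let $n$ be odd. Then $P_n(x)/x$ is a monic polynomial of degree $n-1$, so the first term on the right is at least $\log15$. The zeros of consecutive $P_j$ interlace in $[-5,5]$, so $|P_{j+1}(\xi_i)/P_j(\xi_i)|$ lies between $|\xi_i|-5$ and $|\xi_i|+5$. The sum is therefore at least $-\log(5/3)$, and
\begin{align*}
\A_h(nh)-\A_h((n-1)h)\ge2\log3,\quad n\text{ odd}.
\end{align*}
By the orthogonality of the Haar functions, the variance in question is the sum over $h=1,2,4,\dots,2^{k-1}$ of the mean of $\frac14[\A_h(nh)-\A_h((n-1)h)]^2$ over odd $n<2^k/h$. Each of these $k$ means is at least $\log^23$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Alp19} G. Alpan, \emph{Szeg\H{o}'s condition on compact subsets of $\bb C$}, J. Approx. Theory \textbf{245} (2019), 130--136.

\bibitem{Alp25} G. Alpan, \emph{Unbounded Widom factors for orthogonal and residual polynomials}, arXiv:2508.15131.

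\bibitem{AZ20a} G. Alpan and M. Zinchenko, \emph{Sharp lower bounds for the Widom factors on the real line}, J. Math. Anal. Appl. \textbf{484} (2020), 123729.

\bibitem{AZ20b} G. Alpan and M. Zinchenko, \emph{On the Widom factors for $L_p$ extremal polynomials}, J. Approx. Theory \textbf{259} (2020), 105480.

\bibitem{AZ26} G. Alpan and M. Zinchenko, \emph{A four-way Szeg\H{o} theorem for $L^p$ extremal polynomials on subsets of $\bb R$}, arXiv:2608.17321.

\bibitem{And17} V. V. Andrievskii, \emph{On Chebyshev polynomials in the complex plane}, Acta Math. Hungar. \textbf{152} (2017), 505--524.

\bibitem{BGH82} M. F. Barnsley, J. S. Geronimo, and A. N. Harrington, \emph{Orthogonal polynomials associated with invariant measures on Julia sets}, Bull. Amer. Math. Soc. \textbf{7} (1982), 381--384.

\bibitem{BERW26} B. Buchecker, B. Eichinger, O. Rubin, and A. Wennman, \emph{Chebyshev polynomials on a Jordan arc}, arXiv:2608.13445.

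\bibitem{Car85} L. Carleson, \emph{On the support of harmonic measure for sets of Cantor type}, Ann. Acad. Sci. Fenn. Ser. A I Math. \textbf{10} (1985), 113--123.

\bibitem{Chr12} J. S. Christiansen, \emph{Szeg\H{o}'s theorem on Parreau--Widom sets}, Adv. Math. \textbf{229} (2012), 1180--1204.

\bibitem{CSZ17} J. S. Christiansen, B. Simon, and M. Zinchenko, \emph{Asymptotics of Chebyshev polynomials, I: subsets of $\bb R$}, Invent. Math. \textbf{208} (2017), 217--245.

\bibitem{GH15} A. Goncharov and B. Hatino\u{g}lu, \emph{Widom factors}, Potential Anal. \textbf{42} (2015), 671--680.

\bibitem{JW88} P. W. Jones and T. H. Wolff, \emph{Hausdorff dimension of harmonic measures in the plane}, Acta Math. \textbf{161} (1988), 131--144.

\bibitem{KW60} J. Kiefer and J. Wolfowitz, \emph{The equivalence of two extremum problems}, Canad. J. Math. \textbf{12} (1960), 363--366.

\bibitem{KS15} H. Kr\"uger and B. Simon, \emph{Cantor polynomials and some related classes of OPRL}, J. Approx. Theory \textbf{191} (2015), 71--93.

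\bibitem{Lan72} N. S. Landkof, \emph{Foundations of Modern Potential Theory}, Springer, 1972.

\bibitem{Mak90} N. G. Makarov, \emph{Probability methods in the theory of conformal mappings}, Leningrad Math. J. \textbf{1} (1990), 1--56.

\bibitem{MV86} N. G. Makarov and A. L. Volberg, \emph{On the harmonic measure of discontinuous fractals}, LOMI preprint E-6-86, Leningrad, 1986.

\bibitem{MR92} R. Ma\~n\'e and L. F. da Rocha, \emph{Julia sets are uniformly perfect}, Proc. Amer. Math. Soc. \textbf{116} (1992), 251--257.

\bibitem{MT00} G. Mastroianni and V. Totik, \emph{Weighted polynomial inequalities with doubling and $A_\infty$ weights}, Constr. Approx. \textbf{16} (2000), 37--71.

\bibitem{Pom79} Ch. Pommerenke, \emph{Uniformly perfect sets and the Poincar\'e metric}, Arch. Math. \textbf{32} (1979), 192--199.

\bibitem{Ran95} T. Ransford, \emph{Potential Theory in the Complex Plane}, Cambridge University Press, 1995.

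\bibitem{Ser24} S. Serfaty, \emph{Lectures on Coulomb and Riesz gases}, arXiv:2407.21194.

\bibitem{Wid69} H. Widom, \emph{Extremal polynomials associated with a system of curves in the complex plane}, Adv. Math. \textbf{3} (1969), 127--232.

\end{thebibliography}

\end{document}
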